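\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tm}{T_{\max}}

\begin{document}
\title{A short proof of boundedness and stabilization in a three-dimensional doubly degenerate nutrient system with indirect consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}\ \ We consider the no-flux problem for
\[
u_t=\nabla\cdot(uv\nabla u)-\nabla\cdot(u^2v\nabla v)+\ell vw,\qquad
v_t=\Delta v-vw,\qquad w_t=\Delta w-w+u
\]
in a smooth bounded domain $\Omega\subset\mathbb R^3$. We give a short proof of the theorem of Huang, De-ji, Li and Wang on global bounded weak solutions, and of their results on convergence to possibly nonconstant equilibria. The mass bound for $u$ already makes the maximum and the minimum of $v(\cdot,t)$ comparable. The factor $v$ then cancels from a level set estimate, which takes $u$ from $L^1$ to $L^\infty$ in one step. No weighted functional inequality, intermediate $L^p$ bound for $u$ or Moser iteration is needed.

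\medskip
\noindent{\bf Key words:} Chemotaxis; doubly degenerate diffusion; indirect consumption; Harnack inequality; boundedness

\noindent{\bf MSC:} 35K65, 35B45, 35B40, 35Q92, 92C17

\section{Introduction}

Colonies of \emph{Bacillus subtilis} develop branched shapes when food is scarce. The models in \cite{Kawasaki,Leyva} attribute this to a motility that vanishes with both the cell density $u$ and the nutrient concentration $v$. They lead to the case $\alpha=2$ of
\begin{equation}\label{direct}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\qquad v_t=\Delta v-uv.
\end{equation}
As the nutrient is used up, diffusion in the first equation fades. This lets patterns persist, but it also obstructs estimates that are uniform in time.

For $\alpha=2$, large solutions of \eqref{direct} have been constructed in one dimension \cite{WTAMS,LiWinkler} and in two \cite{ZhangLi}. The three-dimensional results for large data concern weaker taxis: $\frac76<\alpha<\frac{13}9$ in \cite{Li}, $\frac32<\alpha<\frac{19}{12}$ in \cite{DHW}, and $1\le\alpha<\frac74$ in \cite{Le}, partly under convexity assumptions on the domain. For uniqueness, and for small $v_0$ when $\alpha=2$, see \cite{WUniq}.

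A signal may also be absorbed through an intermediate substance, as in \cite{Fuest}. Huang, De-ji, Li and Wang \cite{HDLW} found that this mechanism makes $\alpha=2$ accessible for large data in three dimensions. Their problem is
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\nabla\cdot(uv\nabla u)-\nabla\cdot(u^2v\nabla v)+\ell vw,& x\in\Omega,\ t>0,\\
v_t=\Delta v-vw,& x\in\Omega,\ t>0,\\
w_t=\Delta w-w+u,& x\in\Omega,\ t>0,\\
(uv\nabla u-u^2v\nabla v)\cdot\nu=\partial_\nu v=\partial_\nu w=0,& x\in\partial\Omega,\ t>0,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0),& x\in\Omega.
\end{array}\right.
\end{equation}
Throughout, $\Omega\subset\mathbb R^3$ is a bounded domain with smooth boundary, not necessarily convex, and $\ell\ge0$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_*$ for that of $(W^{1,\infty}(\Omega))^*$. The data satisfy
\begin{equation}\label{data}
\left\{\begin{array}{l}
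u_0\in L^\infty(\Omega),\quad v_0,w_0\in W^{1,\infty}(\Omega),\\
u_0\ge0,\quad u_0\not\equiv0,\quad w_0\ge0,\quad w_0\not\equiv0,\quad v_0>0\ \text{ in }\bom,
\end{array}\right.
\end{equation}
and
\begin{equation}\label{K}
\|u_0\|_\infty+\|v_0\|_{W^{1,\infty}(\Omega)}+\|w_0\|_\infty\le K.
\end{equation}

Our purpose is a short proof of their main result, \cite[Theorem 1.1]{HDLW}.

\begin{theorem}\label{T1}
For each $K>0$ there is $C(K)>0$, depending only on $K$, $\Omega$ and $\ell$, such that for all data satisfying \eqref{data} and \eqref{K}, problem \eqref{sys} has a global weak solution in the sense of Definition \ref{def} with $u\ge0$, $v>0$, $w>0$ in $\bom\times(0,\infty)$ and
\begin{gather}
\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|w(t)\|_\infty\le C(K),\label{b1}\\
\|\nabla w(t)\|_\infty\le C(K)\big(1+\min\{t^{-1/2},\|\nabla w_0\|_\infty\}\big)\label{b2}
\end{gather}
for all $t>0$. If $u_0\in C^0(\bom)$, then $u\in C^0(\bom\times[0,\infty))$.
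\end{theorem}

\begin{remark}
The wording differs from \cite{HDLW} in two points at the initial time, and both changes are necessary. First, continuity of $u$ up to $t=0$ is asserted there for all $u_0\in L^\infty(\Omega)$, but it forces $u_0$ to be continuous. For other $u_0$ we still obtain continuity in $\bom\times(0,\infty)$. Second, $\|\nabla w(t)\|_\infty\le C(K)$ is asserted there for all $t>0$. Letting $t\to0$ would give $\|\nabla w_0\|_\infty\le C(K)$, which fails for $w_0=\frac K6(1+\sin jx_1)$ with large $j$. Estimate \eqref{b2} gives the asserted bound as soon as $K$ also controls $\|\nabla w_0\|_\infty$, and for $t\ge1$ in any case.
\end{remark}

The other two theorems of \cite{HDLW} follow from the same estimates.

\begin{theorem}\label{T2}
There is $C(K)>0$ such that the solution from Theorem \ref{T1} satisfies
\[
\|u(t)-u_0\|_*\le C(K)\Big(\io v_0\Big)^{1/2}\qquad\text{for all }t>0.
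\]
In particular, for each $\eta>0$ there is $\delta_1(\eta,K)>0$ such that $\io v_0\le\delta_1$ implies $\|u(t)-u_0\|_*\le\eta$ for all $t>0$.
\end{theorem}

\begin{theorem}\label{T3}
For the solution from Theorem \ref{T1} there are nonnegative $u_\infty\in C^0(\bom)$ and $w_\infty\in C^1(\bom)$ such that
\[
\|u(t)-u_\infty\|_\infty+\|v(t)\|_{W^{1,\infty}(\Omega)}+\|w(t)-w_\infty\|_{W^{1,\infty}(\Omega)}\to0\qquad\text{as }t\to\infty.
\]
If $u_0$ is not constant, there is $\delta_2(K,u_0)>0$ such that neither $u_\infty$ nor $w_\infty$ is constant when $\io v_0\le\delta_2$.
\end{theorem}

The only earlier proof known to us, that of \cite{HDLW}, keeps $v$ as a degenerate weight. It uses the evolution of $\io v^{1-q}|\nabla v|^q$, four weighted interpolation inequalities, a self-mapping argument for $\io u^{3/2}$, a passage to all $L^p$ spaces, and two Moser iterations. We remove the weight instead, in three steps.
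\begin{enumerate}
\item The maximum principle for $ue^{-v}$ bounds $u$ up to a time $\tau(K)$ (Lemma \ref{short}).
\item The mass of $u$ controls $\|w\|_2$. Since $2>\frac32$, this is enough for the Harnack inequality $\max v(t)\le\Lambda(K)\min v(t)$ for $t\ge\tau$ (Lemma \ref{harnack}).
\item We test the first equation with a truncation of $u$, at the time when the $L^2$ norm of that truncation is largest. The time derivative then has a sign, and every other term carries exactly one factor $v$, which cancels by step 2. An elliptic level set estimate remains, and it bounds $u$ (Lemma \ref{bound}).
\end{enumerate}
These steps use neither decay of $v$ nor lower bounds for $v_0$ or $\io u_0$, so the bound depends on the data only through $K$.

The individual devices have precedents. Harnack inequalities for the nutrient, combined with a change of the time variable, were brought to \eqref{direct} by Winkler \cite{WTAMS,WHarnack}. For the underlying linear theory see \cite{Huska}, and see \cite{WAIHP} for lower bounds with unbounded coefficients. In \cite{Wu,Le,HDLW} such an inequality is derived after $u$ is known to be bounded, and it serves the asymptotic analysis. Our simplification comes from reversing this order. A related situation is that of \eqref{direct} with absorption $u^\beta v$, $\beta<\frac2n$, where the mass likewise controls the absorption rate in some $L^p$ with $p>\frac n2$. That case was treated by Black, Kohatsu and Wu, whose work we know only from the accounts in \cite{Le,WUniq}. Our proof of step 2 is a differential form of a Cauchy--Schwarz argument for Feynman--Kac semigroups (cf.\ \cite{Simon}). The substitution $ue^{-v}$ is customary for taxis systems (e.g.\ \cite{FT}), and the level set method is that of De Giorgi and Stampacchia \cite{Stampacchia}. The dual estimate for $u_t$ in Section 4 follows the strategy of \cite{WCVPDE,HDLW}.

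Section 2 fixes the solution concept, states the general parabolic results that we quote, and collects linear estimates. Theorem \ref{T1} is proved in Section 3, and Theorems \ref{T2} and \ref{T3} in Section 4.

\section{Preliminaries}

We assume \eqref{data} and \eqref{K} from now on. Constants $C,c_1,c_2,\dots$ are positive and depend only on $K$, $\Omega$ and $\ell$, unless further arguments are displayed.

\begin{definition}\label{def}
A global weak solution of \eqref{sys} is a triple of nonnegative functions
\begin{gather*}
u\in C^0(\bom\times(0,\infty))\cap L^\infty_{loc}(\bom\times[0,\infty))\quad\text{with}\quad u^2\in L^1_{loc}([0,\infty);W^{1,1}(\Omega)),\\
v,w\in C^0(\bom\times[0,\infty))\cap C^{2,1}(\bom\times(0,\infty))\cap L^\infty_{loc}([0,\infty);W^{1,\infty}(\Omega)),
\end{gather*}
such that $v$ and $w$ satisfy their equations and their boundary and initial conditions classically (hence also weakly), and
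\begin{equation}\label{weak}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)
=\int_0^\infty\!\!\io\Big\{\Big(-\frac12v\nabla u^2+u^2v\nabla v\Big)\cdot\nabla\varphi+\ell vw\varphi\Big\}
\end{equation}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$.
\end{definition}

Besides the maximum principle and linear H\"older and Schauder estimates \cite{LSU}, we quote three standard results.

\medskip
\noindent{\bf (A) The Neumann heat semigroup} (\cite[Lemma 1.3]{W2010}, \cite[Lemma 3.1]{HPW}). There is $\lambda>0$ such that for $t>0$, $1\le p\le q\le\infty$ and $\gamma=\frac32(\frac1p-\frac1q)$,
\begin{equation}\label{heat}
\begin{gathered}
\|e^{t\Delta}f\|_q\le C(1+t^{-\gamma})\|f\|_p,\qquad
\|\nabla e^{t\Delta}f\|_q\le Ct^{-\frac12-\gamma}e^{-\lambda t}\|f\|_p,\\
\|\nabla e^{t\Delta}f\|_\infty\le C\|\nabla f\|_\infty.
\end{gathered}
\end{equation}
Moreover, for each $t>0$ there is $c(t)>0$ such that
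\begin{equation}\label{low}
e^{t\Delta}f\ge c(t)\io f\qquad\text{whenever }f\ge0.
\end{equation}
Since $\io g\,\Delta e^{t\Delta}f=-\io\nabla f\cdot\nabla e^{t\Delta}g$, the case $p=q=1$ of \eqref{heat} also gives
\begin{equation}\label{lap}
\|\Delta e^{t\Delta}f\|_\infty\le Ct^{-1/2}e^{-\lambda t}\|\nabla f\|_\infty\qquad\text{for }f\in W^{1,\infty}(\Omega).
\end{equation}

\noindent{\bf (B) Nondegenerate triangular systems} (\cite[Theorems 14.4, 14.6 and 15.5]{Amann}). Let $G\subset\mathbb R^N$ be open, and let $A:G\to\mathbb R^{N\times N}$ and $f:G\to\mathbb R^N$ be smooth, with $A$ upper triangular and positive on the diagonal. For Lipschitz initial data $\bom\to G$, the problem $Y_t=\nabla\cdot(A(Y)\nabla Y)+f(Y)$, $\partial_\nu Y=0$, has a maximal $G$-valued solution in $C^0(\bom\times[0,\tm))\cap C^{2,1}(\bom\times(0,\tm))$. If $\tm<\infty$, then its range lies in no compact subset of $G$.

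\medskip
\noindent{\bf (C) Bounded solutions of porous medium type equations} (\cite[Theorem 1.3]{PV}). Let $R\ge1$, $\delta>0$, and let $u$ solve
\[
u_t=\nabla\cdot(au\nabla u-u^2b)+f\quad\text{in }\Omega\times(t_0,t_1)
\]
classically with zero flux on $\partial\Omega$, where $0\le u\le R$, $\frac1R\le a(x,t)\le R$ and $|b(x,t)|+|f(x,t)|\le R$. Then $u$ is H\"older continuous in $\bom\times[t_0+\delta,t_1)$, with exponent and norm controlled by $\Omega$, $R$ and $\delta$ alone. (The structure conditions of \cite{PV} hold because $J=au\nabla u-u^2b$ satisfies $J\cdot\nabla u\ge\frac1{2R}u|\nabla u|^2-R^6$ and $|J|\le Ru|\nabla u|+R^3u^{1/2}$. The length $t_1-t_0$ plays no role, since one may work on subintervals of length $\delta$.)

\medskip
We regularize only the first initial datum. For $\eps\in(0,1)$ let $u_{0\eps}:=e^{\eps\Delta}u_0$. This function is smooth and positive in $\bom$, with $\|u_{0\eps}\|_\infty\le\|u_0\|_\infty$ and $\io u_{0\eps}=\io u_0$. As $\eps\to0$ it tends to $u_0$ in $L^1(\Omega)$, and uniformly if $u_0\in C^0(\bom)$. By (B) with $G=(0,\infty)^2\times\mathbb R$, problem \eqref{sys} with data $(u_{0\eps},v_0,w_0)$ has a maximal classical solution $(u_\eps,v_\eps,w_\eps)$ on some interval $[0,\tm)$, with $u_\eps,v_\eps>0$.

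\emph{In all lemmas below, $(u,v,w)$ denotes this classical solution. No constant depends on $\eps$.} We shall use the representations
\begin{equation}\label{duh}
\begin{aligned}
w(t)&=e^{t(\Delta-1)}w_0+\int_0^te^{s(\Delta-1)}u(t-s)\,ds,\\
v(t)&=e^{t\Delta}v_0-\int_0^te^{s\Delta}(vw)(t-s)\,ds.
\end{aligned}
\end{equation}

\begin{lemma}\label{basic}
Let $m:=(1+\ell)K|\Omega|$. For $0\le t<\tm$ we have $w\ge0$, $v\le K$,
\begin{equation}\label{mass}
\io u_0\le\io u(t)\le m,\qquad\int_0^t\!\io vw\le\io v_0,
\end{equation}
and
\begin{equation}\label{w2}
\|w(t)\|_2+\|\nabla v(t)\|_4\le C.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{duh}, $w\ge0$ and hence $v\le K$. The identities $\frac d{dt}\io v=-\io vw$ and $\frac d{dt}\io u=\ell\io vw$ give \eqref{mass}. Now apply \eqref{heat} to \eqref{duh}, first with $(p,q)=(1,2)$ and then with $(p,q)=(2,4)$:
\begin{align*}
\|w(t)\|_2&\le C+Cm\int_0^\infty(1+s^{-3/4})e^{-s}\,ds=:c_1,\\
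\|\nabla v(t)\|_4&\le C+CKc_1\int_0^\infty s^{-7/8}e^{-\lambda s}\,ds.\qedhere
\end{align*}
\end{proof}

Once $u$ is bounded, the same formulas give more.

\begin{lemma}\label{cond}
If $T\le\tm$ and $u\le L$ in $\Omega\times(0,T)$, then for $0<t<T$,
\begin{gather*}
\|w(t)\|_\infty+\|\nabla v(t)\|_\infty\le C(L),\qquad
\|\nabla w(t)\|_\infty\le C(L)\big(1+\min\{t^{-1/2},\|\nabla w_0\|_\infty\}\big),\\
\|v_t(t)\|_\infty\le C(L)(1+t^{-1/2}).
\end{gather*}
\end{lemma}

\begin{proof}
The bounds for $w$, $\nabla w$ and $\nabla v$ follow in this order from \eqref{duh} and \eqref{heat} with $p=q=\infty$. They imply $\|\nabla(vw)(t)\|_\infty\le C(L)(1+t^{-1/2})$. Hence, by \eqref{lap},
\[
\|\Delta v(t)\|_\infty\le Ct^{-1/2}+C(L)\int_0^ts^{-1/2}e^{-\lambda s}\big(1+(t-s)^{-1/2}\big)\,ds.
\]
The integral is at most $\sqrt{\pi/\lambda}+\pi$, and $v_t=\Delta v-vw$.
\end{proof}

\section{Global boundedness}

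The function $z:=ue^{-v}$ satisfies $uv\nabla u-u^2v\nabla v=ve^{2v}z\nabla z$. Therefore $\partial_\nu z=0$ and
\begin{equation}\label{z}
z_t=uv\Delta z+ve^v|\nabla z|^2+(1+2v)u\nabla v\cdot\nabla z-v_tz+\ell vwe^{-v}.
\end{equation}
The maximum principle for this equation is insensitive to the size of $uv$, and so controls an initial time interval. The function $\zeta$ below is needed only for continuity at $t=0$; for boundedness, $\zeta=0$ suffices.

\begin{lemma}\label{short}
Let $L:=(K+2)e^K$. There is $\tau_0=\tau_0(K)\in(0,1)$ such that for all $t\in[0,\tau_0]\cap[0,\tm)$ we have $u(t)\le L$ and
\begin{equation}\label{zeta}
\|z(t)-\zeta\|_\infty\le\|z(0)-\zeta\|_\infty+C(\zeta)\sqrt t
\end{equation}
for every $\zeta\in C^2(\bom)$ with $\partial_\nu\zeta=0$.
\end{lemma}

\begin{proof}
Let $T\in(0,\min\{1,\tm\}]$ be maximal with $u\le L$ in $\Omega\times(0,T)$. By \eqref{z}, the function $\rho:=z-\zeta$ satisfies $\partial_\nu\rho=0$ and $\rho_t=uv\Delta\rho+B\cdot\nabla\rho+F$, where
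\begin{align*}
B&=ve^v\nabla(z+\zeta)+(1+2v)u\nabla v,\\
F&=uv\Delta\zeta+ve^v|\nabla\zeta|^2+(1+2v)u\nabla v\cdot\nabla\zeta-v_tz+\ell vwe^{-v}.
\end{align*}
Here $B$ is continuous for $t>0$, and $|F|\le C(\zeta)t^{-1/2}$ for $t<T$ by Lemma \ref{cond}. The maximum principle, applied on $[t',t]$ with $t'\searrow0$, gives \eqref{zeta} for $t<T$.

The choice $\zeta=0$ yields $u(t)\le(K+c_1\sqrt t)e^K$ for $t<T$. Put $\tau_0:=\min\{\frac12,c_1^{-2}\}$. If $T\le\tau_0$ and $T<\tm$, then $u(T)\le(K+1)e^K<L$, contrary to the maximality of $T$. Thus $T>\tau_0$ or $T=\tm$.
\end{proof}

By the end of this interval, the values of $v$ at different points have become comparable. The proof uses nothing about $w$ except $w\ge0$ and $\|w\|_2\le C$.

\begin{lemma}\label{harnack}
There are $\tau=\tau(K)\in(0,\tau_0]$ and $\Lambda=\Lambda(K)$ such that
\begin{equation}\label{H}
\max_{\bom}v(t)\le\Lambda\min_{\bom}v(t)\qquad\text{whenever }\tau\le t<\tm.
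\end{equation}
\end{lemma}

\begin{proof}
Let $\tau\in(0,\tau_0]$, to be fixed below, and let $t_0\ge0$ satisfy $t_1:=t_0+\tau<\tm$. On $[t_0,t_1]$ define
\[
h(t):=e^{(t-t_0)\Delta}v(t_0),\qquad y:=\frac{h^2}v.
\]
Then $v\le h$, $y(t_0)=v(t_0)$, $\partial_\nu y=0$, and differentiation gives
\[
y_t-\Delta y=wy-2y\Big|\frac{\nabla h}h-\frac{\nabla v}v\Big|^2\le wy.
\]
Let $(p,q)$ be $(1,2)$ or $(2,\infty)$. In both cases $\|wy\|_p\le\|w\|_2\|y\|_q$, and $\gamma=\frac34$ in \eqref{heat}. Since $y>0$, comparison and \eqref{w2} show that for $t_0\le r<t\le t_1$,
\[
\|y(t)\|_q\le c_1(t-r)^{-3/4}\|y(r)\|_p+c_1\int_r^t(t-s)^{-3/4}\|y(s)\|_q\,ds.
\]
Hence the finite number $N:=\sup_{r<t\le t_1}(t-r)^{3/4}\|y(t)\|_q$ satisfies
\[
N\le c_1\|y(r)\|_p+c_2\tau^{1/4}N,\qquad c_2:=c_1\int_0^1(1-s)^{-3/4}s^{-3/4}\,ds.
\]
Fix $\tau:=\min\{\tau_0,(2c_2)^{-4}\}$, so that $N\le2c_1\|y(r)\|_p$. Using this on each half of $[t_0,t_1]$, we get
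\[
\|y(t_1)\|_\infty\le c_3\|y(t_0+\tfrac\tau2)\|_2\le c_3^2I,\qquad I:=\io v(t_0).
\]
By \eqref{heat} and \eqref{low}, $c_4I\le h(t_1)\le c_5I$. Consequently
\[
\frac{c_4^2}{c_3^2}\,I\le\frac{h^2(t_1)}{y(t_1)}=v(t_1)\le h(t_1)\le c_5I\qquad\text{in }\bom.\qedhere
\]
\end{proof}

We now pass directly from the mass of $u$ to its maximum.

\begin{lemma}\label{bound}
We have $u\le C$ in $\Omega\times(0,\tm)$.
\end{lemma}

\begin{proof}
Fix $T<\tm$ and let $M:=\max_{\bom\times[0,T]}u$. We may assume $M\ge\max\{2L,4m/|\Omega|\}$, with $L\ge1$ from Lemma \ref{short}. For $k\in[\frac12,1)$ set
\[
\phi:=\Big(\frac uM-k\Big)_+,\qquad a(k):=\sup_{0\le t\le T}\big|\{u(\cdot,t)>kM\}\big|.
\]
By continuity of $u$ and \eqref{mass},
\begin{equation}\label{ak}
0<a(k)\le\frac{2m}M\le\frac{|\Omega|}2.
\end{equation}
Thus $\phi(t)$ vanishes on at least half of $\Omega$, and the H\"older and Sobolev--Poincar\'e inequalities give
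\begin{equation}\label{sob}
\|\phi(t)\|_2\le a(k)^{1/3}\|\phi(t)\|_6\le Ca(k)^{1/3}\|\nabla\phi(t)\|_2\qquad\text{for }0<t\le T.
\end{equation}

The function $t\mapsto\io\phi^2$ is not identically zero on $[0,T]$, but it vanishes for $t\le\tau$ by Lemma \ref{short}. It therefore attains its maximum at some $t_*\in(\tau,T]$, where its derivative $\frac2M\io u_t\phi$ is nonnegative. As $\nabla u=M\nabla\phi$ on $\{\phi>0\}$, the first equation of \eqref{sys} shows that at time $t_*$,
\[
M\io uv|\nabla\phi|^2\le\io u^2v\nabla v\cdot\nabla\phi+\ell\io vw\phi.
\]
On $\{\phi>0\}$ we have $\frac M2\le u\le M$. Divide by $M^2\max v(t_*)$ and use \eqref{H} and $M\ge1$:
\[
\frac1{2\Lambda}\|\nabla\phi\|_2^2\le a(k)^{1/4}\|\nabla v\|_4\|\nabla\phi\|_2+\ell\|w\|_2\|\phi\|_2\le Ca(k)^{1/4}\|\nabla\phi\|_2.
\]
The last step uses \eqref{w2}, \eqref{sob} and $a(k)\le|\Omega|$. So $\|\nabla\phi(t_*)\|_2\le Ca(k)^{1/4}$, and \eqref{sob} gives $\|\phi(t_*)\|_2^2\le c_1a(k)^{7/6}$. By the choice of $t_*$, this last bound holds at every $t\in[0,T]$. Chebyshev's inequality now yields
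\begin{equation}\label{stamp}
(k'-k)^2a(k')\le c_1a(k)^{7/6}\qquad\text{for }\tfrac12\le k<k'<1.
\end{equation}

Let
\[
\mu:=\inf_{0<r\le1/4}r^{-12}a(\tfrac34-r),
\]
which is positive because $a(\frac34-r)\ge a(\frac34)>0$. Taking $k=\frac34-r$ and $k'=\frac34-\frac r2$ in \eqref{stamp}, we find $(\frac r2)^{14}\mu\le c_1a(\frac34-r)^{7/6}$. Divide by $r^{14}$ and take the infimum over $r$ to get $2^{-14}\mu\le c_1\mu^{7/6}$. Together with \eqref{ak}, this gives
\[
(2^{14}c_1)^{-6}\le\mu\le4^{12}a(\tfrac12)\le4^{12}\cdot\frac{2m}M,
\]
which bounds $M$ independently of $T$.
\end{proof}

\begin{lemma}\label{global}
We have $\tm=\infty$. Moreover, \eqref{b1} and \eqref{b2} hold, and for $t>0$,
\begin{gather}
v(t)\ge e^{-Ct}\min_{\bom}v_0,\qquad w(t)\ge e^{t(\Delta-1)}w_0>0,\label{pos}\\
\frac d{dt}\io u^2+\io uv|\nabla u|^2\le C\io uv.\label{energy}
\end{gather}
\end{lemma}

\begin{proof}
Lemmas \ref{bound} and \ref{cond} give \eqref{b1} and \eqref{b2} on $(0,\tm)$. Comparison then gives \eqref{pos} and, when applied to \eqref{z},
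\[
u(t)\ge z(t)\ge\min_{\bom}z(0)\cdot\exp\Big(-\int_0^t\|v_t(s)\|_\infty\,ds\Big)\ge\min_{\bom}z(0)\cdot e^{-C(t+\sqrt t)}.
\]
If $\tm$ were finite, the solution would thus stay in a compact subset of $(0,\infty)^2\times\mathbb R$, contrary to (B). Finally, test the first equation with $2u$. By Young's inequality, the left side of \eqref{energy} is at most $\io u^3v|\nabla v|^2+2\ell\io uvw$, and \eqref{b1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We restore the index $\eps$. Let $0<\delta<T$. By \eqref{b1} and \eqref{pos}, result (C) applies on $(0,T+1)$ with $a=v_\eps$, $b=v_\eps\nabla v_\eps$ and $f=\ell v_\eps w_\eps$. Hence $(u_\eps)$ is bounded in a H\"older space on $\bom\times[\delta,T]$. By \eqref{b1}, \eqref{pos} and \eqref{energy}, $(u_\eps^2)$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$.

The functions $v_\eps$ and $w_\eps$ solve heat equations with uniformly bounded sources and fixed Lipschitz data, so they are bounded in a H\"older space on $\bom\times[0,T]$. Since $\delta$ is arbitrary, Schauder estimates then bound them in $C^{2+\theta,1+\theta/2}(\bom\times[\delta,T])$ for some $\theta\in(0,1)$. Along a sequence $\eps\to0$ we therefore have
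\begin{align*}
u_\eps&\to u&&\text{in }C^0_{loc}(\bom\times(0,\infty)),\\
u_\eps^2&\rightharpoonup u^2&&\text{in }L^2_{loc}([0,\infty);W^{1,2}(\Omega)),\\
(v_\eps,w_\eps)&\to(v,w)&&\text{in }C^0_{loc}(\bom\times[0,\infty))\cap C^{2,1}_{loc}(\bom\times(0,\infty)).
\end{align*}
The estimates \eqref{b1}, \eqref{b2} and \eqref{pos} pass to the limit, as do the problems for $v$ and $w$. So does \eqref{weak}, by weak convergence in the term containing $\nabla u_\eps^2$, by $u_{0\eps}\to u_0$ in $L^1(\Omega)$, and by dominated convergence in the remaining terms.

Finally, suppose $u_0\in C^0(\bom)$. Put $z_0:=u_0e^{-v_0}$ and $\zeta:=e^{\sigma\Delta}z_0$ with $\sigma>0$. Letting $\eps\to0$ and then $t\to0$ in \eqref{zeta}, we obtain
\[
\limsup_{t\to0}\|u(t)e^{-v(t)}-z_0\|_\infty\le2\|z_0-e^{\sigma\Delta}z_0\|_\infty.
\]
The right side tends to $0$ as $\sigma\to0$. Hence $u(t)\to u_0$ uniformly as $t\to0$.
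\end{proof}

\section{Large time behavior}

The Harnack inequality also limits the total movement of $u$. The next two lemmas again concern the approximate solutions. Recall that $\tau<1$.

\begin{lemma}\label{dual}
We have
\begin{equation}\label{ut}
\int_0^\infty\|u_t(t)\|_*\,dt\le C\Big(\io v_0\Big)^{1/2}
\end{equation}
and
\begin{equation}\label{decay}
\|v(t)\|_\infty\le\frac C{(t-1)\io u_0}\qquad\text{for }t>1.
\end{equation}
\end{lemma}

\begin{proof}
Let $U,V,W$ be the integrals of $u,v,w$ over $\Omega$. Then $V'=-\io vw$ and $W'=U-W$, while $W\le C$. For $t\ge1$, \eqref{H} gives $VW\le\Lambda|\Omega|\io vw$, so
\[
UV=(VW)'+VW+W\io vw\le(VW)'+C\io vw.
\]
Integrating and using \eqref{mass}, we obtain
\begin{equation}\label{UV}
\int_1^\infty UV\,dt\le C\io v_0.
\end{equation}
Since $U\ge\io u_0$, $V$ is nonincreasing, and $\|v\|_\infty\le\Lambda V/|\Omega|$ for $t\ge1$, this proves \eqref{decay}.

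Next, $\io uv\le\Lambda UV/|\Omega|$ for $t\ge1$, and $\io uv\le C\io v_0$ for $t\le1$. Thus \eqref{UV} and \eqref{energy} imply
\[
\int_0^\infty\!\!\io uv\le C\io v_0,\qquad\int_0^\infty\!\!\io uv|\nabla u|^2\le C.
\]
By the first equation of \eqref{sys} and \eqref{b1},
\[
\|u_t\|_*\le\io uv|\nabla u|+C\io uv+\ell\io vw.
\]
Now \eqref{ut} follows from the Cauchy--Schwarz inequality, \eqref{mass} and $\io v_0\le K|\Omega|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $u$ be the limit constructed in Section 3, with $u(0):=u_0$. Passing to the limit by means of \eqref{ut}, we get
\begin{equation}\label{BV}
\sum_{i=1}^n\|u(t_i)-u(t_{i-1})\|_*\le C\Big(\io v_0\Big)^{1/2}\qquad\text{whenever }0=t_0<t_1<\dots<t_n.
\end{equation}
The case $n=1$ is the claim.
\end{proof}

To obtain uniform convergence, we change the time variable as in \cite{WTAMS,Wu,HDLW}.

\begin{lemma}\label{equi}
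The functions $u(\cdot,t)$ are bounded in a H\"older space on $\bom$, uniformly in $t\ge2$ and $\eps\in(0,1)$.
\end{lemma}

\begin{proof}
For $t\ge1$ let $s(t):=\int_1^tV$, where $V=\io v>0$. In this variable,
\[
u_s=\nabla\cdot(au\nabla u-u^2a\nabla v)+\ell aw,\qquad a:=\frac vV.
\]
By \eqref{H}, $(\Lambda|\Omega|)^{-1}\le a\le\Lambda|\Omega|^{-1}$, and $u$, $\nabla v$ and $w$ are bounded by \eqref{b1}. By \eqref{pos}, $s(2)$ has a positive lower bound $\delta$ independent of $\eps$. Now apply (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The formulas \eqref{duh}, the estimate \eqref{decay} and Lemma \ref{equi} carry over to the limit solution. By \eqref{BV}, $u(t)$ converges in $(W^{1,\infty}(\Omega))^*$ as $t\to\infty$. By Lemma \ref{equi}, $\{u(t):t\ge2\}$ is relatively compact in $C^0(\bom)$. Hence $u(t)\to u_\infty$ uniformly for some nonnegative $u_\infty\in C^0(\bom)$.

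By \eqref{decay}, $v(t)$ and $(vw)(t)$ tend to $0$ uniformly. In view of \eqref{heat}, dominated convergence in \eqref{duh} gives
\[
v(t)\to0\qquad\text{and}\qquad w(t)\to w_\infty:=\int_0^\infty e^{s(\Delta-1)}u_\infty\,ds\qquad\text{in }C^1(\bom).
\]
Here $w_\infty\ge0$ is the weak solution of $-\Delta w_\infty+w_\infty=u_\infty$ with $\partial_\nu w_\infty=0$.

If $u_0$ is not constant, it has a positive distance $d$ in $(W^{1,\infty}(\Omega))^*$ from the one-dimensional space of constant functions. With $C(K)$ from Theorem \ref{T2}, choose $\delta_2>0$ such that $C(K)\delta_2^{1/2}<d$. Then $\io v_0\le\delta_2$ implies $\|u_\infty-u_0\|_*<d$, so $u_\infty$ is not constant. By the elliptic equation, neither is $w_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amann} H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, in: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner-Texte Math., 133(1993), 9--126.

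\bibitem{DHW} X. De-ji, A. Huang and Y. Wang, Stabilization of arbitrary structures in a three-dimensional doubly degenerate nutrient taxis system, arXiv:2601.12218.

\bibitem{FT} A. Friedman and J.I. Tello, Stability of solutions of chemotaxis equations in reinforced random walks, J. Math. Anal. Appl., 272(2002), 138--163.

\bibitem{Fuest} M. Fuest, Analysis of a chemotaxis model with indirect signal absorption, J. Differ. Equ., 267(2019), 4778--4806.

\bibitem{HPW} T. Hillen, K.J. Painter and M. Winkler, Convergence of a cancer invasion model to a logistic chemotaxis model, Math. Models Methods Appl. Sci., 23(2013), 165--198.

\bibitem{HDLW} A. Huang, X. De-ji, J. Li and Y. Wang, Spatial inhomogeneity for a three-dimensional doubly degenerate nutrient system with indirect consumption, arXiv:2609.02607.

\bibitem{Huska} J. H\'uska, Harnack inequality and exponential separation for oblique derivative problems on Lipschitz domains, J. Differ. Equ., 226(2006), 541--557.

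\bibitem{Kawasaki} K. Kawasaki, A. Mochizuki, M. Matsushita, T. Umeda and N. Shigesada, Modeling spatio-temporal patterns generated by Bacillus subtilis, J. Theor. Biol., 188(1997), 177--185.

\bibitem{LSU} O.A. Lady\v zenskaja, V.A. Solonnikov and N.N. Ural'ceva, Linear and Quasi-linear Equations of Parabolic Type, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Le} M. Le, $L^\infty$ bounds and asymptotic behavior in a doubly degenerate chemotaxis system below six dimensions, arXiv:2607.27949.

\bibitem{Leyva} J.F. Leyva, C. M\'alaga and R.G. Plaza, The effects of nutrient chemotaxis on bacterial aggregation patterns with non-linear degenerate cross diffusion, Phys. A, 392(2013), 5644--5662.

\bibitem{Li} G. Li, Large-data global existence in a higher-dimensional doubly degenerate nutrient system, J. Differ. Equ., 329(2022), 318--347.

\bibitem{LiWinkler} G. Li and M. Winkler, Nonnegative solutions to a doubly degenerate nutrient taxis system, Commun. Pure Appl. Anal., 21(2022), 687--704.

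\bibitem{PV} M.M. Porzio and V. Vespri, H\"older estimates for local solutions of some doubly nonlinear degenerate parabolic equations, J. Differ. Equ., 103(1993), 146--178.

\bibitem{Simon} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc., 7(1982), 447--526.

\bibitem{Stampacchia} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, Ann. Inst. Fourier, 15(1965), 189--257.

\bibitem{W2010} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, J. Differ. Equ., 248(2010), 2889--2905.

\bibitem{WTAMS} M. Winkler, Does spatial homogeneity ultimately prevail in nutrient taxis systems? A paradigm for structure support by rapid diffusion decay in an autonomous parabolic flow, Trans. Amer. Math. Soc., 374(2021), 219--268.

\bibitem{WCVPDE} M. Winkler, Stabilization of arbitrary structures in a doubly degenerate reaction-diffusion system modeling bacterial motion on a nutrient-poor agar, Calc. Var. Partial Differ. Equ., 61(2022), 108.

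\bibitem{WAIHP} M. Winkler, A quantitative strong parabolic maximum principle and application to a taxis-type migration-consumption model involving signal-dependent degenerate diffusion, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 41(2024), 95--127.

\bibitem{WHarnack} M. Winkler, Elliptic Harnack inequalities in linear parabolic equations and application to the asymptotics in a doubly degenerate nutrient taxis system, preprint, as cited in \cite{HDLW}.

\bibitem{WUniq} M. Winkler, Uniqueness and large-time continuous dependence in a doubly degenerate nutrient taxis system, arXiv:2610.36117.

\bibitem{Wu} D. Wu, The asymptotic behavior of solutions to a doubly degenerate chemotaxis-consumption system in the two-dimensional setting, arXiv:2409.12083.

\bibitem{ZhangLi} Z. Zhang and Y. Li, Boundedness in a two-dimensional doubly degenerate nutrient taxis system, arXiv:2405.20637.

\end{thebibliography}
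\end{document}
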